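\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\iarctan}{larctan}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title{Lattice Polytopes with Prescribed Angles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a finite necessary and sufficient condition for a collection
of lattice angles to be the angles of a convex lattice polytope, in
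every dimension and for every combinatorial type. If a
$d$-dimensional polytope with $r$ faces has angles of multiplicity at
most $D$, then at most $2d-2$ piecewise linear shears of its normal
fan turn it into a polytope with the same angles whose coordinates, in
a suitable lattice basis, are at most $(2D)^{r^{O(d)}}$. This extends
both statements of Karpenkov's theorem on the angles of lattice
triangles, and solves the multidimensional IKEA problem in the
algorithmic sense. As an application, for each dimension and Picard
number there are only finitely many smooth projective toric varieties
on which all nontrivial nef line bundles are big.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

\subsection{The problem and earlier results.}
O.~Karpenkov~\cite[Theorem~2.2]{Kar} proved two statements about
lattice triangles. The first is a finite test, written with continued
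fractions, for three lattice angles to be the angles of a triangle.
The second describes all triangles with these angles: they are the
multiples of a single one. The aim of this paper is to obtain a finite
test, and a description of all solutions, for convex lattice polytopes
of arbitrary dimension and combinatorial type.

The question of which collections of angles occur is known as the
{\it IKEA problem}. For polygons, Section~4 of~\cite{Kar} gives a
condition involving unknown integers that are not bounded there.
J.~Dolan and O.~Karpenkov~\cite{DK} interpreted such integers as chord
curvatures of the edges and characterized the sequences of angles and
curvatures of convex polygons. Sums of planar angles are studied
further in~\cite{KPS}, and trigonometric functions of multidimensional
angles in~\cite{BDK}. The multidimensional IKEA problem asks for the
collections of vertex cones of the polytopes of a given combinatorial
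type. It is posed in~\cite{KarOpen} and is stated to be open
in~\cite{DK}.

The closest general result known to us is the theorem of T.~Bogart et
al.~\cite{Bog}. It says that, up to lattice-congruence, there are
finitely many lattice polytopes with angles from a given finite family
{\it and with a bounded number of lattice points on the edges}. In the
IKEA problem nothing is known about the edges in advance. For
unimodular angles and at most $d+4$ facets one can use the
classification of smooth toric varieties of Picard number at most
four, see~\cite{CJV} and the references there.

Our main result, Theorem~\ref{main}, needs no assumption on the edges
or on the number of facets. It states that if prescribed angles are
realized at all, then they are realized in a cube whose size depends
only on the dimension, the number of faces, and the multiplicities of
the angles. All other realizations come from those in the cube by at
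most $2d-2$ operations that we call {\it twists}.

\subsection{What changes beyond triangles.}
Three remarks explain the form of the answer.\\
{\bf 1.} The same angles may belong to polytopes with infinitely many
different normal fans (Example~\ref{trapezoid}). So multiples have to
be replaced by twists. Corollary~\ref{finite} tells exactly when this
happens.\\
{\bf 2.} In the plane, large normal fans can be handled by the
classical classification of smooth toric surfaces. No such
classification is available for $d\ge3$, and this is where the main
novelty lies. We use geometry of numbers instead.\\
{\bf 3.} Our general criterion is a finite search, not a closed
formula. We write down a closed formula only for simplices
(Proposition~\ref{simplex}).

\subsection{Plan of the paper.}
Section~1 defines schemes of angles and twists. Section~2 contains the
main theorem and its first consequences. In Section~3 we cut the
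normal fan by the fibres of a projection and estimate the pieces. In
Section~4 we use these estimates to construct the twists, one
coordinate at a time. Appendix~A treats toric varieties, and
Appendix~B lists open questions.

\section{Lattice angles of polytopes. Twists.}

This section fixes the notation and introduces an operation that
changes a polytope without changing its angles.

\subsection{Polytopes and normal fans.}
Let $d\ge2$, let $M=\Z^d$, and let $N$ be the dual lattice. The
corresponding real spaces are $M_\R$ and $N_\R$. A {\it lattice
polytope} is the convex hull of a nonempty finite subset of $M$. Two
sets are {\it lattice-congruent} if an affine automorphism of the
lattice takes one to the other. The {\it support function} of a
polytope $P$ is
$$
h_P(x)=\max_{p\in P}\pair px,\qquad x\in N_\R.
$$

Let $P$ be $d$-dimensional. The maximal domains of linearity of $h_P$
and their faces form the {\it normal fan} $\Sigma_P$. Its cones are
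pointed, and they correspond to the nonempty faces of $P$, including
$P$ itself. We always count faces in this way. The letters
$\sigma,\sigma'$ denote $d$-dimensional cones of the fan. On $\sigma$
we have $h_P=\pair{p_\sigma}{\cdot}$ for a vertex $p_\sigma$ of $P$.
The {\it generators} of a cone or of a fan are the primitive lattice
vectors of its one-dimensional faces.

We use two standard facts about fans (see~\cite{CLS}). Every fan can
be triangulated without adding rays. A continuous function that is
linear on the cones of a complete fan, and strictly convex across
every wall, is the support function of a polytope with this normal
fan.

\subsection{Schemes of angles.}
A {\it lattice angle} is a pointed $d$-dimensional rational polyhedral
cone in $M_\R$ with vertex at a lattice point. The angle of $P$ at a
vertex $p$ is $p+\R_{\ge0}(P-p)$.

\begin{definition}
The {\it multiplicity} $\mult\alpha$ of a lattice angle $\alpha$ is
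the maximum of $|\det(u_1,\ldots,u_d)|$, where $u_1,\ldots,u_d\in N$
run over the primitive outer normals of the facets of $\alpha$.
\end{definition}

For $d=2$ this is the lattice sine of~\cite{Kar}. For the angle of $P$
at $p_\sigma$, the normals in question are the generators of $\sigma$.

\begin{definition}
A {\it scheme of angles} is a combinatorial type of $d$-dimensional
polytopes together with the following data for every vertex $v$: a
lattice angle $\alpha_v$, and an isomorphism between the poset of
faces of $\alpha_v$ and the poset of faces containing $v$.

A {\it realization} of the scheme is a lattice polytope of this type
whose angle at each vertex $v$ is lattice-congruent to $\alpha_v$, by
a map inducing the given correspondence of faces.
\end{definition}

\subsection{Twists.}
We call a lattice polytope $Q$, of any dimension, a {\it summand} of
$P$ if $h_Q$ is linear on every cone of $\Sigma_P$. Equivalently, $Q$
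is a Minkowski summand of a multiple of $P$. On $\sigma$ we then have
$h_Q=\pair{q_\sigma}{\cdot}$ for a vertex $q_\sigma$ of $Q$. A summand
is {\it flat} if $0<\dim Q<d$.

Let $Q$ be a summand of $P$, and let $e\in N$ satisfy
$Q\subset e^\perp$. Put
$$
T_{Q,e}(x)=x+h_Q(x)\,e .
$$
This is a homeomorphism of $N_\R$ with inverse $T_{Q,-e}$. On $\sigma$
it coincides with the lattice automorphism
$x\mapsto x+\pair{q_\sigma}{x}e$. Hence it takes $\Sigma_P$ to a
complete fan, and generators to generators.

\begin{definition}
A {\it twist} of $P$ is any lattice polytope whose normal fan is
$T_{Q,e}(\Sigma_P)$ for some $Q$ and $e$ as above.
\end{definition}

The maps $T_{Q,e}$ are not new. Up to sign conventions they are the
piecewise linear maps attached to mutations by M.~Akhtar, T.~Coates,
S.~Galkin, and A.~Kasprzyk~\cite{ACGK}. We apply them only to fans on
whose cones they are linear.

\begin{proposition}\label{twist}
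Let $T=T_{Q,e}$ be as above.\\
{\bf a).} The fan $T(\Sigma_P)$ is the normal fan of some lattice
polytope $P'$.\\
{\bf b).} Any such $P'$ realizes the same scheme of angles as $P$.\\
{\bf c).} Every summand $Q'\subset e^\perp$ of $P$ is a summand of
$P'$. In particular, $P$ is a twist of $P'$.
\end{proposition}

\begin{proof}
If $Q'\subset e^\perp$ is a summand, then $h_{Q'}=h_{Q'}\circ T^{-1}$
is linear on every $T(\sigma)$. This gives c). The cones $\sigma$ and
$T(\sigma)$ differ by a lattice automorphism, and so do their dual
cones. This gives b).

For a), consider $h_P\circ T^{-1}+Kh_Q$ with a positive integer $K$.
On every $T(\sigma)$ it is given by an element of $M$. Let $\sigma$
and $\sigma'$ share a wall $\tau$. If $q_\sigma=q_{\sigma'}$, then $T$
and $h_Q$ are linear on $\sigma\cup\sigma'$, and our function inherits
strict convexity across $T(\tau)$ from $h_P$. If
$q_\sigma\ne q_{\sigma'}$, then $h_Q$ is strictly convex across
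$T(\tau)$, and so is our function for large $K$.
\end{proof}

\begin{example}\label{trapezoid}
Let $P=[0,1]^2$, let $Q$ be the segment joining $(0,0)$ and $(-1,0)$,
and let $e=(0,a)$ with $a\ge0$. The map $T_{Q,e}$ takes the generator
$(-1,0)$ to $(-1,a)$ and fixes the other three. So the trapezoid with
vertices $(-a,0)$, $(1,0)$, $(1,1)$, $(0,1)$ is a twist of the square.
For every $a$, all its angles are lattice-congruent to $\iarctan 1$.
\end{example}

\section{Theorem on the angles of lattice polytopes. First
consequences.}

We now state the main theorem and deduce two corollaries. Then we look
at simplices, which are the direct analog of triangles.

\subsection{Statement of the theorem.}

\begin{theorem}\label{main}{\bf (On the angles of lattice polytopes.)}
There is an effectively computable absolute constant $\kappa$ with the
following property. Consider a scheme of angles in dimension $d$ with
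$r$ faces, all of whose angles have multiplicity at most $D$. Put
$$
R=(2D)^{r^{\kappa d}} .
$$
{\bf a).} The scheme has a realization iff it has a realization
contained in the cube $[-R,R]^d$.\\
{\bf b).} Up to lattice-congruence, the realizations of the scheme are
exactly the polytopes obtained by at most $2d-2$ twists from the
realizations contained in this cube.
\end{theorem}

The polytopes need not be simple. For a fixed combinatorial type the
bound is polynomial in $D$. The proof occupies Sections~3 and~4.

\subsection{Decidability and finiteness.}

\begin{corollary}\label{decide}
There is an algorithm that decides whether a given scheme of angles
has a realization. There is also an algorithm that decides whether $n$
given lattice angles are, up to lattice-congruence, the angles of some
lattice polytope with $n$ vertices.
\end{corollary}

\begin{proof}
List the lattice polytopes in the cube and compare their angles with
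the given ones. Each comparison is a finite check, since a congruence
of angles matches their primitive edge vectors. In the second problem
use $r\le 2^n$.
\end{proof}

In particular, taking all angles unimodular, one can decide whether a
simple polytope is combinatorially equivalent to a Delzant polytope.

\begin{corollary}\label{finite}
{\bf a).} If a realization has no flat summand, then its normal fan is
lattice-congruent to that of a realization in $[-R,R]^d$.\\
{\bf b).} The realizations of a scheme have finitely many normal fans,
up to lattice-congruence, iff no realization in $[-R,R]^d$ has a flat
summand.
\end{corollary}

\begin{proof}
If a polytope has no flat summand, then all its maps $T_{Q,e}$ are
linear, and its twists again have no flat summand. With
Theorem~\ref{main}b this proves a) and the ``if'' part of b).

Suppose that a realization has a flat summand $Q$. Choose adjacent
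cones with $q_\sigma\ne q_{\sigma'}$, and translate $Q$ so that
$q_\sigma=0$. Take a nonzero $e\in N$ orthogonal to $Q$. The common
wall spans the hyperplane $q_{\sigma'}^\perp$, which contains $e$.
Complete $e$ to a basis of this hyperplane by generators
$v_1,\ldots,v_{d-2}$ of the wall. Let $u$ and $u'$ be generators of
$\sigma$ and $\sigma'$ outside the wall. For $t\in\Z$, the map
$T_{Q,te}$ fixes $u$ and all $v_i$, and
$$
\det\bigl(v_1,\ldots,v_{d-2},u,T_{Q,te}(u')\bigr)=
\det\bigl(v_1,\ldots,v_{d-2},u,u'+t\pair{q_{\sigma'}}{u'}e\bigr)
$$
is a nonconstant affine function of $t$. So the twisted fans lie in
infinitely many congruence classes.
\end{proof}

\subsection{The case of simplices.}
For simplices the search can be replaced by a formula. It is a
reformulation of the known description of fake weighted projective
spaces (see~\cite{Buc}, and~\cite[Section~6]{Dai} for $d=2$). We
include it for comparison with~\cite{Kar} and do not use it later.

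Number the vertices of a simplex, and the opposite facets, by
$0,\ldots,d$. In a scheme of angles, $\alpha_i$ has primitive outer
normals $u_{ij}$, $j\ne i$. Put $m_i=\mult\alpha_i$ and
$H=\{y\in\R^{d+1}:\sum m_jy_j=0\}$. Let $\Phi_i:M_\R\to H$ be the
linear isomorphism whose $j$-th coordinate is $\pair{\cdot}{u_{ij}}$
for all $j\ne i$.

\begin{proposition}\label{simplex}
The scheme has a realization iff $\Phi_0(M)=\dots=\Phi_d(M)$. All its
realizations are lattice-congruent to multiples of one simplex.
\end{proposition}

\begin{proof}
For $t>0$ put $S_t=\{y\in H: y_0\le t,\ y_1,\ldots,y_d\le0\}$. By
Cramer's rule, the primitive outer normals $u_j$ of a realization
satisfy $\sum m_ju_j=0$. So the map $p\mapsto(\pair p{u_j})_j$ takes
$M$ onto $\Phi_i(M)$ for every $i$. It takes the realization to a
lattice translate of some $S_t$.

Conversely, let all $\Phi_i(M)$ be the same lattice $\Gamma$. The
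$i$-th angle of $S_t$ is a translate of $\Phi_i(\alpha_i)$. Hence
$S_t$ is a realization with respect to $\Gamma$ whenever its vertices
lie in $\Gamma$. Such $t$ are the positive elements of a nonzero
discrete subgroup of $\Q$.
\end{proof}

\section{Width estimates in the fibres of a projection.}

The goal of this section is Proposition~\ref{key}. We first recall
some classical facts and prove a lemma on coverings of lattices. Then
we apply this lemma twice, to the rays and to the vertices of a
section of the normal fan.

We fix a $d$-dimensional lattice polytope $P$ with $r$ faces and with
angles of multiplicity at most $D$. Write $\Sigma=\Sigma_P$ and
$h=h_P$.

\subsection{The width norm.}
The {\it width} $w(x)=h(x)+h(-x)$ is a norm on $N_\R$. It is the
support function of $P-P$. For $o\in P$ put
$$
g_o(x)=h(x)-\pair ox .
$$
This function is subadditive, is linear on the cones of $\Sigma$, and
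satisfies $0\le g_o\le w$. We need four known facts.

\smallskip\noindent
{\bf F1} (Minkowski). If $o$ is the centroid of $P$, then
$w\le(d+1)g_o$.

\smallskip\noindent
{\bf F2.} For $x\ne0$, $c\in\R$, and $\varepsilon>0$, the set of
$o\in P$ with $|c-\pair ox|<\varepsilon w(x)$ has at most the fraction
$2d\varepsilon$ of the volume of $P$. Indeed, take the largest section
of $P$ orthogonal to $x$. The two pyramids over it show that the
volume of $P$ is at least $1/d$ times the area of this section times
the Euclidean width.

\smallskip\noindent
{\bf F3} (Mahler, see~\cite[Chapter~VIII]{Cas}). For a norm on a space
with a lattice of rank $m$, the product of the last successive minimum
and the first minimum of the dual norm on the dual lattice is at most
$(m!)^2$.

\smallskip\noindent
{\bf F4} (Cook, Gerards, Schrijver, and Tardos~\cite{CGST}; this is
\cite[Theorems~10.5 and~17.2]{Sch} with zero objective function). Let
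$B$ be an integer matrix with $n$ columns whose minors are at most
$\Delta$ in absolute value, where $\Delta\ge1$. Suppose that the
system $B\xi\le b$ has an integer solution, and that a real vector $q$
violates each inequality by at most $\eta\ge0$. Then there is an
integer solution $\xi$ with $|\xi-q|_\infty\le n\Delta(\eta+1)$.

\subsection{A lemma on coverings of lattices.}
The next proof uses products of difference operators. This device is
familiar from generating functions of cones~\cite{Bri} and from the
study of periodic configurations~\cite{KS}.

\begin{lemma}\label{cover}
Let $\Lambda$ be a lattice of full rank in a space with a norm $w$.
Let $U\subset\Lambda$ be a finite set spanning the space, and put
$s=\sum_{u\in U}w(u)$. Let $\beta\ge0$, and let $X$ be a finite
disjoint union of sets $a+\Z_{\ge0}B$, where $a\in\Lambda$,
$w(a)\le\beta$, and $B\subset U$ is linearly independent
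$($possibly empty$)$. If $X\ne\Lambda$, then some
$x\in\Lambda\setminus X$ satisfies $w(x)\le\beta+2s$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $X$ on $\Lambda$. Suppose that
$f(x)=1$ whenever $w(x)\le\beta+2s$. Put
$\partial_uf(x)=f(x)-f(x-u)$ and $\partial_S=\prod_{u\in S}\partial_u$.
We prove that $\partial_Sf=0$ for every nonempty $S\subset U$, by
descending induction on the size of $S$.

By the induction hypothesis, every $u\in U\setminus S$ is a period of
$\partial_Sf$. (For $S=U$ this says nothing.) The operator
$\partial_{S\cap B}$ takes the indicator of $a+\Z_{\ge0}B$ to the
indicator of $a+\Z_{\ge0}(B\setminus S)$. Hence every point of the
support of $\partial_Sf$ is the sum of some $a$, of several distinct
elements of $S$, and of an integer combination of $U\setminus S$. If
the support is nonempty, then by periodicity it contains a point $x$
with $w(x)\le\beta+s$. But at such a point
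$$
\partial_Sf(x)=\sum_{S'\subset S}(-1)^{|S'|}
f\Bigl(x-\sum_{u\in S'}u\Bigr)=\sum_{S'\subset S}(-1)^{|S'|}=0 .
$$
So $\partial_Sf=0$.

In particular, every $u\in U$ is a period of $f$. Every point of
$\Lambda$ is congruent modulo $\Z U$ to a point of norm at most $s$.
Therefore $f=1$ everywhere.
\end{proof}

\subsection{Projections and moderate quantities.}\label{setting}
Let $0\le k<d$, and let $\pi:N\to\Z^k$ be a surjective homomorphism,
extended linearly to $N_\R$. Let $A$ be a number such that
$$
A\ge 2D\qquad\hbox{and}\qquad
|\pi(u)|_\infty\le A\quad\hbox{for all generators $u$ of $\Sigma$}.
$$
Put $L=\ker\pi\subset N_\R$ and $\Lambda=L\cap N$. Let $\lambda$ be
the last successive minimum of $w$ on $\Lambda$, that is, the least
number such that the vectors of $\Lambda$ of width at most $\lambda$
span $L$.

We write $X\ll Y$, or $X=O(Y)$, if $|X|\le A^{r^c}Y$ for an
effectively computable absolute constant $c$. A number or a vector of
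$\R^k$ is {\it moderate} if it is $O(1)$. When a hypothesis says that
something is moderate, the constant $c$ in the conclusion is computed
from the one in the hypothesis. Since $d<r$, the numbers $r$, $d!$,
and $(r^2)!$ are moderate. Sums and products of at most $r^2$ moderate
numbers are moderate. So are determinants of order at most $r^2$ with
moderate entries. The number $\lambda$ need not be moderate.

For $y\in\Z^k$ consider the fibre $F_y=\pi^{-1}(y)\subset N_\R$. The
nonempty sets $\tau\cap F_y$, $\tau\in\Sigma$, form a subdivision of
$F_y$ into at most $r$ pointed polyhedra of various dimensions. Its
vertices are called the {\it vertices of $F_y$}. Each nonempty cell
$\sigma\cap F_y$ is the sum of the convex hull of its vertices and the
cone $\sigma\cap L$. For $y=0$ we get a complete fan $\Sigma_L$ in
$L$.

For every $\sigma$ choose generators $u^\sigma_1,\ldots,u^\sigma_d$
with the largest absolute value $D_\sigma\le D$ of the determinant.
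Let $|x|_\sigma$ be the maximum norm in this basis. By Cramer's rule,
all generators of $\sigma$ have $|u|_\sigma\le1$, and lattice points
have coordinates in $D_\sigma^{-1}\Z$. Put
$c_\sigma=u^\sigma_1+\dots+u^\sigma_d$. Then $\pi(c_\sigma)$ is
moderate, and
\begin{equation}\label{inside}
tc_\sigma+x\in\sigma\qquad\hbox{whenever}\quad t\ge|x|_\sigma .
\end{equation}

\begin{lemma}\label{cramer}
{\bf a).} Let $y\in\Z^k$ be moderate, and let $v$ be a vertex of
$\sigma\cap F_y$. Then $|v|_\sigma\ll1$, and $nv\in N$ for a moderate
positive integer $n$. The generators $e$ of $\sigma\cap L$ satisfy
$|e|_\sigma\ll1$.\\
{\bf b).} Let $x_1,\ldots,x_m\in N$ be linearly independent with
$|x_i|_\sigma\ll1$, and let $x=\sum t_ix_i$. Then $t_i\ll|x|_\sigma$.
If $x\in N$ and $t_i\ne0$, then $1/t_i\ll1$.\\
{\bf c).} There is a linear right inverse $\iota_\sigma:\R^k\to N_\R$
of $\pi$ with $|\iota_\sigma(y)|_\sigma\ll|y|_\infty$.
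\end{lemma}

\begin{proof}
Work in the basis $(u_i^\sigma)$. The map $\pi$ has a moderate integer
matrix. The cone $\sigma$ is defined by inequalities with moderate
integer coefficients, namely minors formed from the vectors
$D_\sigma u$, where $u$ runs over its generators. Points with integer
coordinates lie in $N$. Now a) is Cramer's rule, and c) follows by
inverting a nonsingular $k\times k$ submatrix of $\pi$.

For b), complete the $x_i$ to a basis by some of the $u_j^\sigma$ and
write $t_i$ as a ratio of determinants. The denominator is a moderate
nonzero element of $D_\sigma^{-d}\Z$. The numerator is
$O(|x|_\sigma)$, and it lies in $D_\sigma^{-d}\Z$ if $x\in N$.
\end{proof}

These bounds concern one cone at a time. The ratio of two norms
$|\cdot|_\sigma$ and $|\cdot|_{\sigma'}$ can be arbitrarily large, as
in Example~\ref{trapezoid}. We compare different cones by means of the
width.

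\subsection{Rays and vertices of the fibres.}
The {\it carrier} of a point in a simplicial fan is the cone that
contains it in its relative interior.

\begin{lemma}\label{rays}
Every generator $e$ of $\Sigma_L$ satisfies $w(e)\ll\lambda$.
\end{lemma}

\begin{proof}
Triangulate $\Sigma_L$ without new rays. Number its generators
$e_1,e_2,\ldots$ in order of nondecreasing width. Let $o$ be the
centroid of $P$. Write a point $x\in\Lambda$ as $\sum t_ie_i$ over the
generators of its carrier. The carrier lies in some $\sigma$, so
$g_o(x)=\sum t_ig_o(e_i)$, and $1/t_i\ll1$ by Lemma~\ref{cramer}. All
terms are nonnegative. By F1 there is thus a moderate $J\ge1$,
independent of $x$, such that
\begin{equation}\label{carrier1}
w(e_i)\le J\,w(x)\qquad
\hbox{for every generator $e_i$ of the carrier of $x$.}
\end{equation}

Apply this to vectors of $\Lambda$ of width at most $\lambda$. We see
that the generators of width at most $J\lambda$ span $L$. Let them be
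$e_1,\ldots,e_{j_0}$.

Suppose that $j\ge j_0$ and that $e_{j+1}$ exists. Put
$U=\{e_1,\ldots,e_j\}$ and $s=\sum_{e\in U}w(e)\le rw(e_j)$. Let $X$
be the set of points of $\Lambda$ whose carrier is generated by a
subset $B$ of $U$. The lattice points with a given such carrier form
the disjoint union of the sets $a+\Z_{\ge0}B$, where $a$ runs over the
lattice points of $\sum_{e\in B}(0,1]e$. So Lemma~\ref{cover} applies
with $\beta=s$. Since $e_{j+1}\notin X$, there is
$x\in\Lambda\setminus X$ with $w(x)\le3s$. Its carrier has a generator
$e_i$ with $i>j$, and~\eqref{carrier1} gives
$$
w(e_{j+1})\le w(e_i)\le 3rJ\,w(e_j).
$$
There are at most $r$ generators. So all their widths are at most
$(3rJ)^rJ\lambda\ll\lambda$.
\end{proof}

\begin{lemma}\label{vertices}
Let $y\in\Z^k$ be moderate. Then any two vertices $v,v'$ of $F_y$
satisfy $w(v-v')\ll\lambda$.
\end{lemma}

\begin{proof}
For $y=0$ there is only one vertex, so let $y\ne0$. Multiplying $y$ by
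a positive integer dilates the subdivision. There are at most $r$
vertices, so by Lemma~\ref{cramer}a we may assume that all of them lie
in $N$, with $y$ still moderate.

Put $\varepsilon=1/(2dr^2)$. By F2 there is a point $o\in P$ such that
$$
|g_o(v)-g_o(v')|\ge\varepsilon\,w(v-v')
$$
for all pairs of vertices. Number the vertices $v_1,v_2,\ldots$ in
order of increasing $g_o$, and put $\gamma_i=g_o(v_i)-g_o(v_1)$. Then
\begin{equation}\label{generic}
w(v_i-v_1)\le\gamma_i/\varepsilon .
\end{equation}
It remains to show that $\gamma_i\ll\lambda$.

The fan $\Sigma$ induces a fan on the half-space
$\pi^{-1}(\R_{\ge0}y)$. Its rays are spanned by the $v_i$ and by the
set $U$ of all generators of $\Sigma_L$. Triangulate this fan without
new rays. A lattice point $x\in F_y$ is written in its carrier as
\begin{equation}\label{expansion}
x=\sum_{i\in I}t_iv_i+\sum_{e\in B}t_ee,\qquad
B\subset U,\quad t_i>0,\quad t_e>0,\quad \sum_{i\in I}t_i=1 .
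\end{equation}
The function $g_o$ is linear on the carrier, nonnegative, and
subadditive. So for $i\in I$ we have
$$
t_i\gamma_i\le g_o(x)-g_o(v_1)\le g_o(x-v_1)\le w(x-v_1).
$$
By Lemma~\ref{cramer} there is a moderate $J\ge1$, independent of $x$,
such that
\begin{equation}\label{carrier2}
\gamma_i\le J\,w(x-v_1)\qquad\hbox{for all $i\in I$.}
\end{equation}

Put $s=\sum_{e\in U}w(e)$. By Lemma~\ref{rays}, $s\ll\lambda$. Suppose
that $v_{j+1}$ exists. Let $X\subset\Lambda$ consist of the
differences $x-v_1$ for the lattice points $x\in F_y$ with
$I\subset\{1,\ldots,j\}$. Reduce the coefficients $t_e$
in~\eqref{expansion} modulo $1$ to the interval $(0,1]$. This presents
$X$ as a finite disjoint union of sets $a+\Z_{\ge0}B$, and
$w(a)\le\gamma_j/\varepsilon+s$ by~\eqref{generic}. The point
$v_{j+1}-v_1$ is not in $X$. By Lemma~\ref{cover} there is a lattice
point $x\in F_y$ with $w(x-v_1)\le\gamma_j/\varepsilon+3s$ whose set
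$I$ contains an index greater than $j$. Now~\eqref{carrier2} gives
$$
\gamma_{j+1}\le J(\gamma_j/\varepsilon+3s).
$$
Since $\gamma_1=0$, we obtain
$\gamma_i\le(4J/\varepsilon)^rs\ll\lambda$ for all $i$.
\end{proof}

\begin{proposition}\label{key}
{\bf a).} For every $\sigma$ and every $x\in L$ we have
$w(x)\ll\lambda|x|_\sigma$.\\
{\bf b).} Let $y\in\Z^k$ be moderate, and let $x\in\sigma\cap F_y$
satisfy $|x|_\sigma\ll1$. Then for all $o\in P$ and all $x'\in F_y$,
$$
g_o(x)\le g_o(x')+O(\lambda).
$$
\end{proposition}

\begin{proof}
Let $x$ be as in b). It is the sum of a convex combination of vertices
of $\sigma\cap F_y$ and a vector $x_0\in\sigma\cap L$. By
Lemma~\ref{cramer}a we have $|x_0|_\sigma\ll1$. Write $x_0$ as a
combination of linearly independent generators of $\sigma\cap L$. The
coefficients are moderate by Lemma~\ref{cramer}b, so
$w(x_0)\ll\lambda$ by Lemma~\ref{rays}. Together with
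Lemma~\ref{vertices} this gives
\begin{equation}\label{near}
w(x-v)\ll\lambda\qquad\hbox{for every vertex $v$ of $F_y$.}
\end{equation}

Decompose $x'$ in the same way in a cell $\sigma'\cap F_y$ containing
it. Since $g_o$ is linear and nonnegative on $\sigma'$, some vertex
$v$ satisfies $g_o(v)\le g_o(x')$. Then
$g_o(x)\le g_o(v)+w(x-v)$, and b) follows from~\eqref{near}.

For a) we may assume that $|x|_\sigma=1$. By~\eqref{inside}, the
points $c_\sigma$ and $c_\sigma+x$ lie in $\sigma\cap F_y$ for
$y=\pi(c_\sigma)$. Apply~\eqref{near} to both of them and subtract.
\end{proof}

\section{Construction of the twists. Proof of Theorem~\ref{main}.}

We show that if $k$ coordinates of all generators are bounded, then
two twists make one more coordinate bounded. The theorem follows by
induction on $k$.

\subsection{Two lemmas.}
We keep the notation of Subsection~\ref{setting} and put
$\mu=\lambda/(d!)^2$. The first lemma produces summands of $P$.

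\begin{lemma}\label{summand}
For every $o\in P$ there is a summand $Q_o\subset L^\perp$ of $P$ such
that
$$
h_{Q_o}(u)=g_o(u)/\mu+O(1)\qquad
\hbox{for all generators $u$ of $\Sigma$.}
$$
\end{lemma}

\begin{proof}
Define linear forms on $\R^k$ by
$\ell_\sigma(y)=\pair{p_\sigma-o}{\iota_\sigma(y)}/\mu$.

Let $u$ be a generator of $\sigma$. The vector
$x=u-\iota_\sigma(\pi u)$ lies in $L$, and $|x|_\sigma\ll1$. Since
$p_\sigma$ and $o$ lie in $P$, Proposition~\ref{key}a gives
$|\pair{p_\sigma-o}{x}|\le w(x)\ll\lambda$. Hence
\begin{equation}\label{equal}
\ell_\sigma(\pi u)=g_o(u)/\mu+O(1)\qquad
\hbox{for all generators $u$ of $\sigma$.}
\end{equation}

Now let $u$ be any generator of $\Sigma$. Put $b=\iota_\sigma(\pi u)$,
and choose a moderate integer $t\ge|b|_\sigma$. The points
$tc_\sigma+b$ and $tc_\sigma+u$ lie in the same fibre $F_y$, with a
moderate $y\in\Z^k$. The first of them lies in $\sigma$
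by~\eqref{inside}, and its norm $|\cdot|_\sigma$ is moderate. By
Proposition~\ref{key}b and subadditivity,
\begin{align*}
g_o(tc_\sigma)+\mu\,\ell_\sigma(\pi u)=g_o(tc_\sigma+b)
&\le g_o(tc_\sigma+u)+O(\lambda)\\
&\le g_o(tc_\sigma)+g_o(u)+O(\lambda).
\end{align*}
Therefore
\begin{equation}\label{less}
\ell_\sigma(\pi u)\le g_o(u)/\mu+O(1)\qquad
\hbox{for all generators $u$ of $\Sigma$.}
\end{equation}

If $k=0$, then all $\ell_\sigma$ vanish, and by~\eqref{equal} we can
take $Q_o=\{0\}$. Let $k>0$. Consider the following system for the
coefficients of unknown linear forms $\xi_\sigma$ on $\R^k$:
\begin{equation}\label{system}
\xi_{\sigma'}(\pi u)\le\xi_\sigma(\pi u)\qquad
\hbox{for all $\sigma,\sigma'$ and all generators $u$ of $\sigma$.}
\end{equation}
It has at most $r^2$ unknowns, moderate integer coefficients, and the
zero solution. By~\eqref{equal} and~\eqref{less}, the forms
$\ell_\sigma$ violate each inequality by at most $O(1)$. By F4 there
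is an integer solution $(\xi_\sigma)$ whose coefficients differ from
those of $(\ell_\sigma)$ by $O(1)$.

Let $Q_o$ be the convex hull of the points
$\xi_\sigma\circ\pi\in M\cap L^\perp$. By~\eqref{system} we have
$h_{Q_o}=\xi_\sigma\circ\pi$ on $\sigma$, so $Q_o$ is a summand. The
required estimate follows from~\eqref{equal}, since $\pi u$ is
moderate.
\end{proof}

\begin{lemma}\label{step}
There are a polytope $P'$, obtained from $P$ by two twists, and a
surjective homomorphism $\pi':N\to\Z^{k+1}$ such that $\pi'(u')$ is
moderate for all generators $u'$ of $\Sigma_{P'}$. For $k=0$ one can
take $P'=P$.
\end{lemma}

\begin{proof}
The unit ball of the norm dual to $w|_L$ consists of the restrictions
to $L$ of the elements of $P-P$. By F3 there is a primitive integer
linear form $z$ on $\Lambda$ such that $\mu z$ lies in this ball. So
there are $o,o'\in P$ such that $\zeta=(o'-o)/\mu$ restricts to $z$ on
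$L$. Since $g_o-g_{o'}=\pair{\mu\zeta}{\cdot}$, Lemma~\ref{summand}
gives
$$
\pair\zeta u=h_{Q_o}(u)-h_{Q_{o'}}(u)+O(1)
$$
for all generators $u$ of $\Sigma$.

Extend $z$ to an element $\tilde z\in M$. The difference
$\zeta-\tilde z$ vanishes on $L$, so it is a real combination of the
$k$ components of $\pi$. Adding an integer combination of these
components to $\tilde z$, we bring all the coefficients into $[0,1)$.
Then $|\pair{\zeta-\tilde z}{u}|\le kA$, and
\begin{equation}\label{coordinate}
\pair{\tilde z}u=h_{Q_o}(u)-h_{Q_{o'}}(u)+O(1).
\end{equation}

Choose $e\in\Lambda$ with $z(e)=1$. Then $\pi'=(\pi,\tilde z)$ maps
$N$ onto $\Z^{k+1}$. Both $Q_o$ and $Q_{o'}$ lie in $e^\perp$. By
Proposition~\ref{twist} we may twist first by $T_{Q_o,-e}$ and then by
$T_{Q_{o'},e}$. Call the result $P'$. The generators of $\Sigma_{P'}$
are the vectors
$$
u'=u-h_{Q_o}(u)\,e+h_{Q_{o'}}(u)\,e .
$$
They satisfy $\pi(u')=\pi(u)$, and $\pair{\tilde z}{u'}=O(1)$
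by~\eqref{coordinate}. For $k=0$ both summands are $\{0\}$, and the
fan does not change.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}.}
Let $P$ be a realization of the scheme. Start with $k=0$, $\pi=0$, and
$A_0=2D$, and apply Lemma~\ref{step} for $k=0,\ldots,d-1$. Twists
preserve the scheme, and so they preserve $r$ and $D$. Each step
replaces the bound $A_k$ by $A_{k+1}=A_k^{r^c}$, with the same
absolute constant $c$.

After $2d-2$ twists we have a realization $P^*$ and an isomorphism
$N\to\Z^d$ under which all generators of $\Sigma_{P^*}$ have
coordinates at most
$$
A_d=(2D)^{r^{cd}}
$$
in absolute value. Applying one lattice automorphism to all the
polytopes of the chain, we may assume that these are the standard
coordinates.

It remains to find a small polytope with the fan $\Sigma_{P^*}$.
Consider the following conditions on points $p_\sigma\in M_\R$, for
all cones $\sigma,\sigma'$ of this fan and all generators $u$ of
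$\sigma$:
$$
\pair{p_\sigma-p_{\sigma'}}{u}=0\quad\hbox{if $u\in\sigma'$},\qquad
\pair{p_\sigma-p_{\sigma'}}{u}\ge1\quad\hbox{if $u\notin\sigma'$}.
$$
The vertices of $P^*$ are an integer solution. Zero violates each
condition by at most $1$. There are $n\le r^2$ unknowns, so by F4 some
integer solution has all coordinates at most $2n\cdot n!\,A_d^{\,n}$
in absolute value. This is at most $R$ for a suitable $\kappa$,
computed from $c$.

For $x$ in the interior of $\sigma$, the point $p_\sigma$ of this
solution is the only one that maximizes $\pair{\cdot}{x}$. So the
convex hull of the $p_\sigma$ has normal fan $\Sigma_{P^*}$, and we
may take it as the result of the last twist. It is a realization
contained in $[-R,R]^d$. This proves a).

By Proposition~\ref{twist}c the chain of twists can be reversed. By
Proposition~\ref{twist}b all twists of realizations are realizations.
This proves b). \qed

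\appendix

\section{On projective toric varieties with prescribed singularities.}

We use the standard dictionary of toric geometry, see~\cite{CLS}. A
$d$-dimensional lattice polytope $P$ defines a normal projective toric
variety $X_P$, which depends only on $\Sigma_P$. Its torus-fixed
points correspond to the vertices of $P$, and their invariant affine
neighborhoods correspond to the angles. Nef line bundles on $X_P$
correspond to summands of $P$ up to translation. The flat summands
give the nef bundles that are neither trivial nor big. They exist iff
$X_P$ has a toric fibration onto a projective toric variety of
dimension strictly between $0$ and $d$.

\begin{corollary}\label{toric}
{\bf a).} One can decide whether $n$ given affine toric varieties,
each with a fixed point, are the invariant affine neighborhoods of the
fixed points of a projective toric variety with exactly $n$ fixed
points.\\
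{\bf b).} Up to isomorphism, only finitely many projective toric
varieties with these neighborhoods have no fibration as above.\\
{\bf c).} For all $d$ and $\rho$ there are only finitely many smooth
projective toric varieties of dimension $d$ and Picard number $\rho$
on which every nontrivial nef line bundle is big.
\end{corollary}

\begin{proof}
Statement a) is Corollary~\ref{decide}. Statement b) is
Corollary~\ref{finite}a with $r\le2^n$. In c) the fan has $d+\rho$
rays, so Corollary~\ref{finite}a applies with $r\le2^{d+\rho}$ and
$D=1$.
\end{proof}

Varieties as in c), other than projective spaces, were constructed by
O.~Fujino and H.~Sato~\cite{FS} and by M.~Rossi and
L.~Terracini~\cite{RT}.

\begin{remark}
Projectivity cannot be dropped from Corollary~\ref{toric}c. O.~Fujino
and S.~Payne~\cite{FP} found infinite families of smooth complete
toric threefolds of Picard number five that have no nontrivial nef
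line bundles at all.
\end{remark}

\section{Open questions.}

We made no attempt to optimize $R$, and the search in
Corollary~\ref{decide} is not practical.

\begin{problem}
Find the true growth of the smallest $R$ in Theorem~\ref{main}a, and
the computational complexity of the realization problem.
\end{problem}

Section~3 relies on the convexity of the support function throughout.

\begin{problem}
Can one decide whether given cones form a complete fan of a given
combinatorial type, if the fan is not required to come from a
polytope?
\end{problem}

\end{document}
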